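\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\EE{\mathbb{E}}\def\NN{\mathbb{N}}\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\dint{\textup{d}}\def\pl{{\rm pl}}\def\ri{{\rm ri}}

\begin{document}
\title{\bfseries Critical probabilities for cell percolation\\ on Poisson hyperplane and splitting tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study Bernoulli cell percolation on two random tessellations of $\RR^d$ with long-range dependence. First, we show that the isotropic Poisson hyperplane tessellation has no subcritical phase if $d\ge4$: for every positive density of black cells there is almost surely an infinite black cluster. Second, we prove that splitting (STIT) tessellations have a strictly positive critical probability in every dimension and for every directional distribution. The two models thus behave in opposite ways, although they have the same typical cell and the same linear sections. Both proofs are multiscale arguments.
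\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Cell percolation is the natural counterpart of site percolation in stochastic geometry. One samples a random tessellation of $\RR^d$, colours its cells black independently with probability $p$, and asks whether the black cells form an infinite cluster. The threshold for this to happen is the critical probability $p_c$. For the Poisson--Voronoi tessellation much is known: $0<p_c<1$ in every dimension \cite{BBQ}, $p_c=1/2$ in the plane \cite{BR}, and the phase transition is sharp \cite{DRT}. Mean values and covariances of the black phase of general tessellations were determined in \cite{LO}.

The first question about any such model is whether it has a subcritical phase, that is, whether $p_c>0$. On a graph of bounded degree this follows by counting paths, but the cells of a random tessellation can have arbitrarily many neighbours. Ziesche \cite{Z1} studied the question systematically. Under a moment condition he proved that $p_c\ge1/2$ for stationary tessellations of the plane. In general dimension he gave two sufficient conditions for a non-trivial phase transition, called scale-mixing and tameness, and verified them for several classes of Voronoi tessellations. He also sketched an example showing that mixing alone is not sufficient.

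For two other standard models the question has, to our knowledge, remained open in every dimension $d\ge3$. One is the isotropic Poisson hyperplane tessellation \cite{HS}, which is not tame \cite{Z2}. The other is the splitting or STIT tessellation \cite{NW}, in which each cell is divided by its own random hyperplane. In both models a single cut may influence very distant regions. They are also closely related: their typical cells have the same distribution, and both induce a Poisson process on every line, see \cite{NW,ST}.

Hug and Th\"ale \cite{HT} recently compared the spherical versions of these models. Their method is to single out the few cuts which carry the object under study and to describe the rest by a Mecke-type formula. In the Poisson model the rest is an independent Poisson process. In the splitting model the distinguished cut is sorted by its birth time, and its two daughter cells evolve independently; the Euclidean form of this identity is due to Nagel, Nguyen, Th\"ale and Wei\ss{} \cite{NNTW}. In \cite{HT} the method is applied to one segment at a time. Here Mecke-type formulas supply some first-moment bounds within multiscale arguments.

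Our first result is that the isotropic Poisson hyperplane tessellation has $p_c=0$ for all $d\ge4$ (Theorem \ref{thm:PHT}). The reason is as follows. A hyperplane which is almost parallel to a fixed two-dimensional plane $E$ stays close to $E$ along a wide and infinitely long strip. Such hyperplanes are rare, but their strips form a connected network. Within this network, the strips of less flat hyperplanes form a finer network, and so on. Along the resulting network, the two directions orthogonal to $E$ in $\RR^4$ carry a square grid of cells, which can be made as large as we wish. The product of this grid with a many-sided polygon in $E$ is supercritical for small $p$, and the many parallel lanes of the grid connect one such polygon to the next.

Our second result is that $p_c>0$ for every splitting tessellation in every dimension (Theorem \ref{thm:STIT}). Here the length of a cut is tied to its birth time. This allows us to show that almost parallel cuts do not accumulate from one scale to the next.

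Some of our tools are borrowed. The decoupling of distant boxes by controlling the lines which meet both of them comes from the study of Poisson cylinders \cite{HST,TW}, and the quadratic recursion in Section \ref{sec:STIT} is of the type used by Gou\'er\'e \cite{Gou}. Point processes on Poisson lines lead to different percolation models with similar dependence; non-trivial phase transitions for these are proved in \cite{JJV,Cox}. We do not determine whether $p_c>0$ for the isotropic Poisson hyperplane tessellation of $\RR^3$.

\medskip

The paper is organised in the following way. Section \ref{sec:Prelim} fixes the notation and recalls some facts from percolation theory. Section \ref{sec:Models} introduces the two tessellations and their Mecke formulas. Poisson hyperplane tessellations are treated in Section \ref{sec:PHT} and splitting tessellations in Section \ref{sec:STIT}.

\section{Preliminaries}\label{sec:Prelim}

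\subsection{Notation and conventions}

We write $B(x,r)$ for the closed Euclidean ball and $H(u,r):=\{x:\langle x,u\rangle=r\}$ for the hyperplane with unit normal $u$. A directional distribution is an even probability measure $\kappa$ on the unit sphere which is not concentrated on a great subsphere. It defines the measure
\[
\Lambda(\,\cdot\,):=\int\int_\RR{\bf 1}\{H(u,r)\in\,\cdot\,\}\,\dint r\,\kappa(\dint u).
\]
The isotropic case is the one where $\kappa$ is the uniform distribution $\sigma$. The set of hyperplanes meeting a set $V$ is denoted by $[V]$, so that $\Lambda([B(x,r)])=2r$. Put $c_\kappa:=\min_{|e|=1}\int|\langle u,e\rangle|\,\kappa(\dint u)>0$. For two balls of radius $a$ whose centres have distance $b$,
\begin{equation}\label{eq:sep}
\Lambda(\{H:H\text{ separates the balls}\})\ge c_\kappa b-2a,
\end{equation}
and in the isotropic planar case
\begin{equation}\label{eq:both}
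\Lambda(\{H:H\text{ meets both balls}\})\le Ca^2/b.
\end{equation}
Constants $c,C>0$ depend at most on $d$ and $\kappa$, and $C_k$ may also depend on $k$. We often use that a Poisson variable with mean $\mu$ is at least $j$ with probability at most $\mu^j/j!$.

\subsection{Cell percolation}

Two cells of a tessellation $T$ are adjacent if their intersection has dimension $d-1$. Given $T$, each cell is black with probability $p$, independently of the others. A black cluster is a connected component of the graph of black cells, and $p_c(T)$ is the infimum of all $p$ for which an infinite black cluster exists with positive probability.

Besides Harris' inequality for monotone events, we need two facts about site percolation on $\ZZ^2$. A $*$-path is a path which may also make diagonal steps.
\begin{itemize}
\item[(P1)] Two opposite sides of a rectangle are joined by an open nearest-neighbour path unless the other two sides are joined by a closed $*$-path \cite{Kes}.
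\item[(P2)] There is a $p_*<1$ with the following property. Let each site of $\{1,\ldots,n\}^2$ be open with probability at least $p_*$, and suppose that the states on sets at maximum-norm distance greater than $2$ are independent. Then the probability that some open cluster has at least $2n^2/3$ sites tends to $1$ as $n\to\infty$, uniformly over all such models. This combines the domination theorem of \cite{LSS} with \cite[Theorem 1.1]{DP}.
\end{itemize}

\section{Hyperplane and splitting tessellations}\label{sec:Models}

\subsection{Poisson hyperplane tessellations}

Let $\eta$ be a Poisson process of hyperplanes with intensity measure $t\Lambda$, and let $X$ be the tessellation which it generates. Changing $t>0$ amounts to a dilation. The restrictions of $\eta$ to disjoint sets of hyperplanes are independent. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the expected number of $j$-tuples of distinct hyperplanes of $\eta$ with a given property is the $(t\Lambda)^j$-measure of that property.

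In any tessellation generated by a locally finite set of hyperplanes, following a generic segment shows the following.
\begin{itemize}
\item[(H)] If two cells meet an open convex set $V$ and are separated by exactly $j$ hyperplanes, then they are joined by a path of $j+1$ cells, all of which meet $V$.
\end{itemize}
In particular, two cells separated by exactly one hyperplane are adjacent.

\subsection{Splitting tessellations}

In a bounded convex window $W$, the splitting process starts at time $0$ with the single cell $W$. Each cell $c$ is split at rate $\Lambda([c])$ by a hyperplane whose distribution is proportional to $\Lambda$ restricted to $[c]$. Different cells evolve independently. A split is recorded as a triple $(c,H,s)$, where $s$ is its time, and it increases the number of cells in $W$ by one.

The restriction of this process to a convex subset of $W$ is the splitting process in that subset, also conditionally on the history in $W$ up to a given time. There is therefore a process $(Y_t)_{t>0}$ of stationary tessellations of $\RR^d$ with these restrictions, and $tY_t$ has the distribution of $Y_1$, see \cite{NW}. Each $Y_t$ is mixing \cite{LR}, so its independently coloured version is ergodic \cite[Proposition 12.3.VI]{DVJ}.

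We use the Mecke-type formula in the following form. If $g(c,H,s)\ge0$ is measurable and may depend on the history in $W$ before time $s$, then
\begin{equation}\label{eq:Mecke}
\EE\sum_{(c,H,s):\,s_0<s\le s_1}g(c,H,s)=\EE\int_{s_0}^{s_1}\sum_{c\in Y_s\cap W}\int_{[c]}g(c,H,s)\,\Lambda(\dint H)\,\dint s,
\end{equation}
and the same holds conditionally on the history up to time $s_0$. This is the compensation formula for the jumps of the process. It results from singling out one jump in the path distribution, as in the second proof of \cite[Theorem 7.1]{HT}; see also \cite[Theorem 3.1]{NNTW}.

\section{The critical probability of a Poisson hyperplane tessellation}\label{sec:PHT}

\begin{theorem}\label{thm:PHT}
Let $X$ be an isotropic Poisson hyperplane tessellation of $\RR^d$ with $d\ge4$. Then $p_c(X)=0$. More precisely, for every $p>0$ there is almost surely an infinite connected set of black cells, all within bounded distance of a fixed two-dimensional plane.
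\end{theorem}

The section of $X$ with $\RR^4$ is an isotropic Poisson hyperplane tessellation, and its cell graph is a subgraph of that of $X$. We may thus assume that $d=4$ and $t=1$. In this section cells are taken to be open.

Write $\RR^4=E\times\RR^2$ with $E=\RR^2$. Points are denoted by $(x,y_1,y_2)$ and unit normals by $u=(v,u_1,u_2)$. We call $H(u,r)$ \emph{$\alpha$-flat} if $|v|\le\alpha$ and \emph{$\alpha$-steep} otherwise. Its \emph{trace} is the line $\{x\in E:\langle x,v\rangle=r\}$. Under $\sigma$, the variable $|v|^2$ is uniform on $[0,1]$, and $v/|v|$ is uniform and independent of $(|v|,u_1,u_2)$. Hence, if an even set $S$ of normals is defined in terms of $(|v|,u_1,u_2)$, the traces of the corresponding hyperplanes of $\eta$ form an isotropic Poisson line process with intensity $\int_S|v|\,\dint\sigma$. For the $\alpha$-steep hyperplanes with $\alpha\le1/2$, this intensity is $\frac23(1-\alpha^3)\in[\frac12,1]$.

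\subsection{Grids formed by flat hyperplanes}

Let $K\in\NN$ and $h>0$, and let $\Phi$ be a locally finite set of hyperplanes. The \emph{fibre} over $x\in E$ is $F_x:=\{x\}\times(-h,h)^2$. A \emph{grid} is a family of distinct cells $\Phi_b$, $b\in\{1,\ldots,K\}^2$, of the tessellation generated by $\Phi$, such that $\Phi_b$ and $\Phi_{b'}$ are separated by exactly one hyperplane whenever $b$ and $b'$ are nearest neighbours. We call $x$ \emph{rich} if there is a grid all of whose cells meet $F_x$.

\begin{proposition}\label{prop:rich}
For every $K$ there are $\varepsilon\in(0,1/10)$ and $k\in\NN$ such that the following holds for all large $L$. Put $\alpha:=L^{-\varepsilon}$ and $h:=10L^{-2\varepsilon}$, and let $\Phi$ consist of the $\alpha$-flat hyperplanes of $\eta$. With probability at least $1-1/L$, every continuous path in $[-L^5,L^5]^2$ of diameter at least $L$ contains a point $x$ such that $U:=B(x,L^{3\varepsilon/2})$ consists of rich points and $U\times(-h,h)^2$ is met by at most $k$ hyperplanes of $\Phi$.
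\end{proposition}

\begin{proof}
Put $W_j:=L^{10^{-j}}$, $n_1:=K+1$, $g:=W_{n_1}^{-1/2}$ and $\Gamma:=[-2L^5,2L^5]^2$.

\emph{Step 1: Exceptional hyperplanes.} In the plane $\{x\}\times\RR^2$, the hyperplane $H(u,r)$ induces the line $u_1y_1+u_2y_2=r-\langle x,v\rangle$. We call it \emph{horizontal} if $|u_1|\le g$ and \emph{upright} otherwise. The \emph{intercept} of an upright hyperplane at $x$ is $(r-\langle x,v\rangle)/u_1$. The hyperplane is \emph{crowded} at $x$ if its intercept lies in $[-1,1]$ and within $12g$ of the intercept of another upright hyperplane of $\eta$. We claim that there is a $k_1=k_1(K)$ such that, with probability $1-O(L^{-2})$, for all $x\in\Gamma$,
\begin{itemize}
\item[(a)] at most $k_1$ horizontal hyperplanes of $\eta$ meet $\{x\}\times[-1,1]^2$,
\item[(b)] at most $k_1$ upright hyperplanes of $\eta$ are crowded at $x$.
\end{itemize}
The number of horizontal hyperplanes meeting a ball of radius $3$ is Poisson with mean at most $Cg$. Hence (a) fails with probability at most $CL^{10}(Cg)^{k_1}$.

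For (b), choose $CL^{10}g^{-4}$ points such that each $x\in\Gamma$ is within $g^2$ of one of them. Passing from $x$ to this point changes each intercept by at most $g$. At a fixed point the intercepts form a homogeneous Poisson process of intensity at most $1$. If (b) fails, one of these processes contains at least $k_1/3$ disjoint pairs of points in $[-2,2]$, each pair at distance at most $14g$. By the Mecke formula this has probability at most $CL^{10}g^{-4}(112g)^{k_1/3}$. Since $g$ is a fixed negative power of $L$, the claim follows.

\emph{Step 2: Nested strips.} Put $n:=n_1+(K+1)(k_1^2+k_1+1)$ and $\varepsilon:=10^{-n}/2$. Then $\alpha=W_n^{-1/2}$ and $h=10/W_n$. For $1\le j\le n$, a hyperplane is of \emph{type} $j$ if $W_j^{-2}/2<|v|\le W_j^{-2}$ and, in addition,
\[
|u_1|\le W_j^{-2}\quad\text{if }j\le n_1,\qquad|u_1|\ge1/2\quad\text{if }j>n_1.
\]
For large $L$ the types are disjoint and all these hyperplanes are $\alpha$-flat. They are horizontal for $j\le n_1$ and upright for $j>n_1$.

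The traces of type $j$ have intensity at least $cW_j^{-8}=cW_{j-1}^{-4/5}$. If a path in $\Gamma$ of diameter at least $W_{j-1}$ avoids them, then two unit discs, centred at points of $\ZZ^2$ near $\Gamma$ at distance at least $W_{j-1}-2$, are separated by none of them. By \eqref{eq:sep} this has probability at most $CL^{20}\exp(-cW_{j-1}^{1/5})$. We assume from now on that it happens for no $j$, and that (a) and (b) hold.

Let $\gamma_0$ be a path as in the statement. Inductively, $\gamma_{j-1}$ has diameter at least $W_{j-1}$, so it contains a point $x_j$ on the trace of a hyperplane $H_j$ of type $j$. Let $\gamma_j$ be a piece of $\gamma_{j-1}$ inside $B(x_j,W_j)$ leading from $x_j$ to the boundary of this disc. Then $B(x_n,W_n)\subset B(x_j,2W_j)$ for all $j$. Consequently, for every $x\in B(x_n,W_n)$ and every $j$, the hyperplane $H_j=H(u,r)$ satisfies
\begin{equation}\label{eq:close}
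|r-\langle x,v\rangle|\le2/W_j.
\end{equation}

\emph{Step 3: These points are rich.} Fix such an $x$ and consider the lines induced by $\Phi$ in $\{x\}\times\RR^2$. The horizontal ones have $|u_2|>1/2$ and are graphs over the $y_1$-axis. By \eqref{eq:close}, the lines of $H_1,\ldots,H_{n_1}$ satisfy $|y_2|<6g^2$ for $|y_1|\le1$, and the intercepts of $H_{n_1+1},\ldots,H_n$ lie in $[-0.4h,0.4h]$. Within the strip $|y_2|\le6g^2$, the $y_1$-coordinate on an upright line differs from its intercept by at most $6g$.

Order the upright lines with intercept in $[-0.4h,0.4h]$ by their intercepts, and form $k_1^2+k_1+1$ disjoint runs of $K+1$ consecutive lines. By (b), at least $k_1^2+1$ runs contain no crowded line. For such a run, let $I$ be the interval spanned by its intercepts, enlarged by $6g$ at both ends. These intervals are pairwise disjoint. Moreover, the upright lines meeting $I\times[-6g^2,6g^2]$ are exactly those of the run, and they are disjoint there.

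Almost surely no two hyperplanes of $\eta$ have proportional vectors $(u_1,u_2)$. Thus, by (a), the horizontal lines meeting $[-1,1]^2$ have at most $k_1^2$ common points. Choose a run for which $I\times\RR$ contains none of them. Over $I$, the horizontal lines from the lowest to the highest of $H_1,\ldots,H_{n_1}$ are pairwise disjoint, and there are at least $K+1$ of them. Take $K+1$ consecutive ones. Together with the run they bound $K\times K$ quadrilaterals which no further line of $\Phi$ meets. These lie in $F_x$, because $g=o(h)$. Hence $x$ is rich.

\emph{Step 4: Counting flat hyperplanes.} The number of hyperplanes of $\Phi$ meeting a ball of radius $3L^{3\varepsilon/2}$ is Poisson with mean $6L^{3\varepsilon/2}\alpha^2=6L^{-\varepsilon/2}$. For a suitable $k$, with probability $1-O(L^{-2})$ it is at most $k$ for all such balls centred in $\Gamma\cap\ZZ^2$. Since $L^{3\varepsilon/2}\le W_n$, the point $x_n$ has the required properties.
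\end{proof}

\subsection{A block process}

Fix $p>0$ and put $q:=p/3$. We use three independent colourings $\omega_1,\omega_2,\omega_3$ with parameter $q$, and call a cell black if it is black in at least one of them. This happens with probability at most $p$. Choose $R\in\NN$ and then $m\ge4$ such that
\begin{equation}\label{eq:Rm}
(1-q)^{R^2}+(1-q^{9R^2})^m\le1-p_*.
\end{equation}
Let $a_1,\ldots,a_m$ be the vertices of a regular $m$-gon inscribed in the unit circle of $E$. Put $a_0:=0$ and $\tau:=(1-\cos(2\pi/m))/4$.

A \emph{setting} consists of numbers $\alpha\in(0,1/2]$ and $h\in(0,\alpha\tau/2]$, a locally finite set $\Phi$ of $\alpha$-flat hyperplanes and a finite set $G$ of $\alpha$-steep hyperplanes. Let $\xi$ be the Poisson process of $\alpha$-steep hyperplanes. We write $\PP^G$ and $\EE^G$ for probability and expectation in the coloured tessellation generated by $\Phi\cup G\cup\xi$. Since $2h\le\alpha\tau$, the following holds.
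\begin{itemize}
\item[(F)] If the trace of a steep hyperplane has distance greater than $\tau$ from $x$, then all of $F_x$ lies strictly on one side of this hyperplane.
\end{itemize}

We say that there is a \emph{star} at $x$ if the points $x+a_0,\ldots,x+a_m$ have distance greater than $\tau$ from all steep traces, each $x+a_s$ with $s\ge1$ is separated from $x$ by exactly one steep trace, and these $m$ traces are distinct. This event depends only on the traces meeting $B(x,2)$. It occurs if they are exactly $m$ small perturbations of the lines $\{x':\langle x'-x,a_s\rangle=1-2\tau\}$. So for $G=\varnothing$ its probability is at least some $\beta=\beta(m)\in(0,1)$.

Let $D$ be large and $K=RK'$; both will be fixed later. For $z\in\ZZ^2$ put
\[
Q_z:=Dz+(-3D/2,3D/2)^2,\qquad\widehat Q_z:=Q_z\times(-h,h)^2.
\]
Mark $N_0:=\lfloor D^{1/10}\rfloor$ equally spaced points on the circle of radius $D/3$ around $Dz$. If there is a star at one of them, let $x_z$ be the first such point.

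We call $z$ \emph{plain} if all $x\in Q_z$ are rich and the set of $\Phi$-cells meeting $F_x$ is the same for all $x\in Q_z$. We then select a grid $(\Phi_b)$ from this set by a fixed rule. Neighbouring plain sites have the same grid.

Let $z$ be plain, and let $z'$ be $z$ or one of its four neighbours. If $x_{z'}$ exists, then by (F) the set $\Phi_b\cap F_{x_{z'}+a_s}$ lies in a single cell $C_{z'}(s,b)$ of the tessellation. These $(m+1)K^2$ cells are distinct. By (H), $C_{z'}(s,b)$ is adjacent to $C_{z'}(s,b')$ for nearest neighbours $b,b'$, and $C_{z'}(0,b)$ is adjacent to $C_{z'}(s,b)$ for all $s\ge1$.

Divide $\{1,\ldots,K\}^2$ into $K'\times K'$ boxes of side length $R$. A box is \emph{good} for $z'$ if
\begin{itemize}
\item[(i)] $C_{z'}(0,b)$ is $\omega_1$-black for some $b$ in the box, and
\item[(ii)] for some $s\ge1$, the cells $C_{z'}(s,b)$ with $b$ in the box or in one of the at most eight surrounding boxes are all $\omega_1$-black.
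\end{itemize}
A family of cells as in (ii) is called a \emph{patch}. A \emph{giant} of $z'$ is a nearest-neighbour component of good boxes with at least $2K'^2/3$ members; there is at most one. For two neighbouring good boxes, the cell in (i) is adjacent to the patches of both. Hence all patches of a giant lie in one black cluster.

We say that $z$ is \emph{linked} to a neighbour $z'$ if both have a giant and, for some $b$ in a box common to the two giants, $C_z(0,b)$ and $C_{z'}(0,b)$ are joined by an $\omega_2$-black path of cells meeting $\widehat Q_z$, end cells included. The patches of both giants then lie in the same black cluster. A site is \emph{regular} if it is plain and linked to its four neighbours. It is \emph{saturated} if all cells meeting $\widehat Q_z$ are $\omega_1$-black. It is \emph{open} if it is regular or saturated, and \emph{closed} otherwise.

Being open is an increasing event in the colourings. For given $\Phi$, it depends only on the hyperplanes and coloured cells which meet $\widehat Q_z$. To a regular site we attach the black cluster of its patches, and to a saturated site the black cluster of the cells meeting $\widehat Q_z$. The patches of a regular site meet $\widehat Q_{z'}$ for the site itself and for each neighbour $z'$. This gives the following property.
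\begin{itemize}
\item[(O)] The cluster attached to an open site $z$ contains a cell meeting $\widehat Q_z$, and neighbouring open sites have the same attached cluster.
\end{itemize}

\begin{lemma}\label{lem:block}
For every sufficiently large $D$ there is a $K=K(D)$ such that, in every setting in which $z$ is plain and $|G|\le N_0/8$,
\[
\PP^G(z\text{ is not regular})\le\exp(-D^{1/20}).
\]
\end{lemma}

\begin{proof}
Consider the discs of radius $2$ around the marked points of one site. The marked points have mutual distance at least $cD/N_0$. Every triangle formed by them thus has all heights at least $cD/N_0^2>4$, and no line meets three of the discs. By \eqref{eq:both}, the steep hyperplanes whose trace meets two discs have measure at most $CN_0^3/D\le\beta/2$. Except with probability $2^{-N_0/8}$, at most $N_0/8$ of them belong to $\xi$.

Condition on these hyperplanes. At least $N_0/2$ discs are met neither by their traces nor by those of $G$. These discs contain stars independently, each with probability at least $\beta/2$. Moreover, except with probability $e^{-cD}$, at most $10D$ steep traces meet $Q_z$. So for large $D$, with probability at least $1-\frac12\exp(-D^{1/20})$, this bound holds and $x_{z'}$ exists for $z$ and its four neighbours.

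Condition on such a $\xi$. By \eqref{eq:Rm} and (P2), all five giants exist with a probability that tends to $1$ as $K'\to\infty$. Two giants have at least $K'^2/3$ boxes in common, and we pick one index $b$ in each of them. By (H), applied to $\Phi_b\cap\widehat Q_z$, the cells $C_z(0,b)$ and $C_{z'}(0,b)$ are joined by a path of at most $10D+1$ cells contained in $\Phi_b$. These paths are disjoint for different $b$. Given $\omega_1$, a link therefore fails with probability at most $(1-q^{10D+1})^{K'^2/3}$. It remains to take $K'$ large.
\end{proof}

From now on $D$ is large and $K=K(D)$.

\subsection{Closed paths}

For $z\in\ZZ^2$ and $r\ge2$, let $A(z,r)$ be the event that a $*$-path of closed sites leads from $B(z,r)$ to the complement of $B(z,2r)$. It depends only on the sites in $B(z,3r)$. Such a path has a site within distance $1$ of every circle around $z$ with radius in $[r,2r]$.

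A setting with $|G|\le k$ is called \emph{$k$-plain} at $(z,r)$ if all sites in $B(z,3r)$ are plain. It is called \emph{$k$-rich} at $(z,r)$ if $U:=B(Dz,(3r+3)D)$ consists of rich points and at most $k$ hyperplanes of $\Phi$ meet $U\times(-h,h)^2$. Both properties are inherited by $(z',r')$ if $B(z',3r')\subset B(z,3r)$. Let $\pi_\pl(r,k)$ and $\pi_\ri(r,k)$ be the suprema of $\PP^G(A(z,r))$ over all $k$-plain and all $k$-rich settings, respectively, and put $\pi(r):=\pi_\pl(r,0)$.

\begin{proposition}\label{prop:arm}
The parameter $D$ can be chosen such that, for all $k,N\in\NN$, we have $\pi_\ri(r,k)\le r^{-N}$ for all sufficiently large $r$.
\end{proposition}

In a $k$-plain or $k$-rich setting there is a family of $w=w(k)\ge1$ lines, called \emph{walls}, such that
\begin{equation}\label{eq:walls}
\PP^G(A(z',r'))\le\pi(r')\quad\text{if $B(z',3r')\subset B(z,3r)$ has distance $>3$ from all walls.}
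\end{equation}
Indeed, we take the traces of $G$, and in the rich case we add the following lines. The hyperplanes of $\Phi$ meeting $U\times(-h,h)^2$ divide $E\times(-h,h)^2$ into at most $2^k$ open convex polyhedra. Their projections to $E$ are open convex polygons with at most $C_k$ sides, and we add the lines spanned by these sides. Finally, we scale all lines by $1/D$. Then all sites of a disc as in \eqref{eq:walls} are plain, and by (F) no hyperplane of $G$ meets the convex hull of their sets $\widehat Q$.

We shall use circles which cross the walls transversally. Call a circle around $z$ \emph{admissible} if its radius lies in $[1.1r,1.9r]$ and differs by at least $r/(8w)$ from the distance between $z$ and each wall. The admissible radii form a set of Lebesgue measure at least $r/2$.
\begin{itemize}
\item[(T)] For every $s>0$, the points of an admissible circle within distance $s$ of the walls are covered by $2w$ arcs of length at most $Cws$.
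\end{itemize}
For $s>r/(16w)$ this is trivial. For smaller $s$, the circle makes an angle at least $(32w)^{-1/2}$ with the direction of a wall at every point within distance $s$ of it, which gives (T).

The first lemma separates the hyperplanes shared by distant discs from the others. For given $r$, write $\varphi(z)$ for the conditional probability of $A(z,r)$ given $\xi$.

\begin{lemma}\label{lem:dec}
Let $Z_1,\ldots,Z_N$ be sets of at most $M$ sites each, at mutual distance at least $\rho\ge100r$. Put $\psi_i:=1-\prod_{z\in Z_i}(1-\varphi(z))$ and $\mu:=CD(MNr)^2/\rho$, and suppose that $N\mu\le1$. Then, for every $j\in\NN$,
\[
\PP^G\Big(\bigcap_{i=1}^N\bigcup_{z\in Z_i}A(z,r)\Big)\le e\prod_{i=1}^N\sup_{|G'|\le j}\EE^{G\cup G'}\psi_i+\mu^j+(MN)^2e^{-c\rho},
\]
where $G'$ ranges over sets of steep hyperplanes.
\end{lemma}

\begin{proof}
Put $U_z:=B(Dz,5rD)$. By (F), $\varphi(z)$ depends only on those hyperplanes of $\xi$ whose trace meets $U_z$. By \eqref{eq:sep}, except with probability $(MN)^2e^{-c\rho}$, any two discs $U_z,U_{z'}$ belonging to different sets $Z_i$ are separated by a trace of $\xi$. The $N$ unions then depend on disjoint sets of cells. By Harris' inequality, the conditional probability of their intersection given $\xi$ is at most $\prod_i\psi_i$.

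Let $S$ be the set of steep hyperplanes whose trace meets two discs belonging to different sets $Z_i$. By \eqref{eq:both} we have $\Lambda(S)\le\mu$, and hence $\PP(|\xi\cap S|>j)\le\mu^j$. Given $\xi\cap S=G'$, the $\psi_i$ are independent, with means
\[
\EE^{G\cup G'}[\psi_i\mid\xi\cap S=\varnothing]\le e^\mu\,\EE^{G\cup G'}\psi_i.
\]
Since $e^{N\mu}\le e$, the result follows.
\end{proof}

Next we show that walls can be crossed with a probability that does not decay with $r$.

\begin{lemma}\label{lem:annulus}
Let $k\in\NN$ and $\delta\in(0,1)$, and suppose that $\pi(s)\le s^{-3}$ for all $s\in[D,r]$.
\begin{itemize}
\item[\rm(i)] If $D\ge D_1(k,\delta)$, then $\PP^G(A(z,r))\le\delta$ in every setting which is $k$-plain at $(z,r)$.
\item[\rm(ii)] There is a $\theta>0$, not depending on $r$, such that $\PP^G(\varphi(z)\le1-\theta)\ge1-\delta$ in every setting which is $k$-rich at $(z,r)$.
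\end{itemize}
\end{lemma}

\begin{proof}
Fix $s_0\ge D$ and an admissible circle, and let $\Sigma$ be the set of sites within distance $1$ of the circle. If $r<10s_0$, put $Z:=\Sigma$. Otherwise let $Z$ consist of the sites of $\Sigma$ at distance less than $10s_0$ from the walls. In both cases $|Z|\le C_ks_0$, by (T).

For $s=2^is_0\le r/10$, $i\ge0$, consider the sites of $\Sigma$ whose distance from the walls lies in $[10s,20s)$, or is at least $10s$ in the case of the largest $s$. By (T), they are covered by $C_k$ discs $B(z',s)$ centred at such sites. Let $A'$ be the union of all the corresponding events $A(z',s)$. By \eqref{eq:walls} and the assumption, $\PP^G(A')\le C_ks_0^{-3}$.

A path realising $A(z,r)$ visits $\Sigma$ and has diameter at least $r$. Therefore $A(z,r)$ fails if $A'$ fails and all sites of $Z$ are open.

For (i), take $s_0=D$. Lemma \ref{lem:block} gives $\PP^G(A(z,r))\le C_kD^{-3}+C_kD\exp(-D^{1/20})$.

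For (ii), choose $s_0$ with $C_ks_0^{-3}\le\delta/4$. With probability at least $1-\delta/2$, the conditional probability of $A'$ given $\xi$ is at most $1/2$. Each $\widehat Q_{z'}$ with $z'\in Z$ is met by at most $2k$ hyperplanes of $\Phi\cup G$ and by a Poisson number, with mean at most $CD$, of hyperplanes of $\xi$. So there is an $n_0$, not depending on $r$, such that with probability at least $1-\delta/2$ these sets meet at most $n_0$ cells in total. If both events occur, Harris' inequality shows that with conditional probability at least $\theta:=q^{n_0}/2$ the event $A'$ fails and all sites of $Z$ are saturated.
\end{proof}

Repeating this attempt on many circles gives a polynomial bound.

\begin{lemma}\label{lem:tries}
Let $k\in\NN$, and suppose that $\pi(s)\le s^{-3}$ for all $s\in[D,r^{1/2}]$. Then
\[
\pi_\bullet(r,k)\le Cr^2\pi(r^{1/10})+r^{-13}
\]
holds for $\bullet=\pl$ if $D\ge D_2(k)$ and $r\ge D^{10}$, and for $\bullet=\ri$ if $r\ge r_0(k,D)$.
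\end{lemma}

\begin{proof}
Put $s:=r^{1/10}$ and $N:=\lfloor s\rfloor$. Choose $N$ admissible circles whose radii differ by at least $r/(4N)$. A path realising $A(z,r)$ has a site $y_i$ within distance $1$ of the $i$th circle. If some $y_i$ has distance greater than $3s+3$ from the walls, then $A(y_i,s)$ occurs. By \eqref{eq:walls}, this case has probability at most $Cr^2\pi(s)$.

Otherwise we use (T). It provides deterministic sets $Z_i$ of at most $M:=2w$ sites within distance $1$ of the $i$th circle, and a radius $s'=C_ks\le r^{1/2}$, such that $y_i\in B(z',s')$ for some $z'\in Z_i$. Then $A(z',s')$ occurs. We apply Lemma \ref{lem:dec} with radius $s'$, $\rho=r/(5N)$ and $j=42$. Here $\mu\le C_kDr^{-1/2}\le r^{-1/3}$, so that $N\mu\le1$ and $\mu^j\le r^{-14}$.

After adding $G'$, the setting is $(k+42)$-plain or $(k+42)$-rich at each $(z',s')$. Lemma \ref{lem:annulus} with $\delta=1/(2M)$ gives $\EE^{G\cup G'}\psi_i\le1/2$ in the plain case and $\EE^{G\cup G'}\psi_i\le1-\theta^M/2$ in the rich case. The product of the $N$ means is thus exponentially small in $r^{1/10}$, and the bound of Lemma \ref{lem:dec} is at most $r^{-13}$.
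\end{proof}

The last lemma improves the exponent, at the cost of additional hyperplanes.

\begin{lemma}\label{lem:amplify}
Let $N\in\NN$, $k\ge0$, $\bullet\in\{\pl,\ri\}$ and $r\ge\max\{D^{10},r_1(N)\}$. If $\pi_\bullet(r^{1/4},k+9N)\le r^{-3}$, then $\pi_\bullet(r,k)\le r^{-N}$.
\end{lemma}

\begin{proof}
A path realising $A(z,r)$ has sites $z_1,\ldots,z_N$ within distance $1$ of the circles with radii $r+ir/(N+1)$, $1\le i\le N$. All events $A(z_i,r^{1/4})$ then occur. There are at most $(Cr)^N$ choices for these sites. For each choice we apply Lemma \ref{lem:dec} with $M=1$, $\rho=r/(4N)$ and $j=9N$. Since $\mu\le CDN^3r^{-1/2}\le r^{-1/3}$, we obtain
\[
\pi_\bullet(r,k)\le(Cr)^N\big(er^{-3N}+r^{-3N}+N^2e^{-cr/N}\big)\le r^{-N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arm}]
We first show that, if $D$ is large enough, then
\begin{equation}\label{eq:150}
\pi(r)\le r^{-150}\qquad\text{for all }r\ge D.
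\end{equation}
For $r\le D^{40}$ this follows from Lemma \ref{lem:block}, which gives $\pi(r)\le Cr^2\exp(-D^{1/20})$. Let $r>D^{40}$, and assume that \eqref{eq:150} holds on $[D,r/2]$. Lemma \ref{lem:tries} at scale $r^{1/4}$ yields
\[
\pi_\pl(r^{1/4},1350)\le Cr^{1/2}r^{-150/40}+r^{-13/4}\le r^{-3}.
\]
Lemma \ref{lem:amplify} with $N=150$ and $k=0$ now gives $\pi(r)\le r^{-150}$. This proves \eqref{eq:150} by induction, and we fix such a $D$.

By \eqref{eq:150} and Lemma \ref{lem:tries}, for every $k$ we have $\pi_\ri(r,k)\le r^{-12}$ for all large $r$. A further application of Lemma \ref{lem:amplify} completes the proof.
\end{proof}

\subsection{Construction of the infinite cluster}

\begin{proof}[Proof of Theorem \ref{thm:PHT}]
Fix $D$ as in Proposition \ref{prop:arm}, let $K=K(D)$, and take $\varepsilon$ and $k$ from Proposition \ref{prop:rich}. For $L=2^n$, define $\alpha$, $h$ and $\Phi$ as in that proposition and put $G:=\varnothing$. For large $n$ this is a setting, and the $\alpha$-steep part of $\eta$ is independent of $\Phi$. We call the corresponding sites $n$-open or $n$-closed.

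Suppose that the conclusion of Proposition \ref{prop:rich} holds, and consider an $n$-closed $*$-path in $[-L^4,L^4]^2$ of diameter at least $L$. Applying the proposition to its polygonal interpolation, scaled by $D$, we find a site $z$ of the path such that the setting is $k$-rich at $(z,L^\varepsilon)$. Moreover, $A(z,L^\varepsilon)$ occurs. We condition on $\Phi$, use Proposition \ref{prop:arm} with $N>10/\varepsilon$ and sum over $z$. It follows that with probability at least $1-2/L$ there is no such path.

In that case, by (P1), there is an $n$-open left-right crossing $\gamma_n$ of $[0,L^3]\times[0,L]$. There are also $n$-open bottom-top crossings $\gamma_{n,i}$ of $[iL^2,iL^2+L]\times[0,2L]$ for $0\le i<L$. Each $\gamma_{n,i}$ meets $\gamma_n$. By (O), all these sites are attached to one cluster $\mathcal C_n$ of cells which are black in $\omega_1$ or $\omega_2$. If $\gamma_{n+1}$ exists as well, it meets each $\gamma_{n,i}$ in a site $z_i$. Then $V_{z_i}$ meets cells of both $\mathcal C_n$ and $\mathcal C_{n+1}$, where $V_z:=Q_z\times(-1,1)^2$.

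By the Poisson tail bound and \eqref{eq:sep}, the following holds with probability $1-O(1/L)$ for all sites $z,z'$ in $[0,L^3]\times[0,2L]$. The number $N_z$ of hyperplanes meeting $V_z$ satisfies $q^{N_z+1}\ge L^{-1/2}$, and $V_z$ and $V_{z'}$ are separated by a hyperplane whenever $|z-z'|\ge L$. By (H), the clusters $\mathcal C_n$ and $\mathcal C_{n+1}$ are then joined by $L$ disjoint paths of cells, one through each $V_{z_i}$. These paths are determined by $\eta$, $\omega_1$ and $\omega_2$, and each is $\omega_3$-black with probability at least $L^{-1/2}$. The probability that none of them is $\omega_3$-black is at most $\exp(-L^{1/2})$.

By the Borel--Cantelli lemma, almost surely all $\mathcal C_n$ with $n$ large belong to the same black cluster. This cluster is unbounded, and hence infinite because cells are bounded. All cells used in the construction meet $E\times(-1,1)^2$.
\end{proof}

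\begin{remark}
Some assumption on the directional distribution is needed. If $\kappa$ is concentrated on the coordinate directions, the cell graph of $X$ is $\ZZ^d$ and $p_c(X)>0$. In the isotropic case, $p_c(X)\ge1/2$ for $d=2$ by \cite{Z1}, and the case $d=3$ remains open. Our proof uses two dimensions for the stars and two for the grids.
\end{remark}

\section{The critical probability of splitting tessellations}\label{sec:STIT}

\begin{theorem}\label{thm:STIT}
Let $Y_t$ be a splitting tessellation of $\RR^d$, $d\ge2$, with arbitrary directional distribution $\kappa$ and time parameter $t>0$. There is a $p_0=p_0(d,\kappa)>0$ such that for $p\le p_0$ almost surely all connected components of the union of the closed black cells are bounded. In particular, $p_c(Y_t)>0$.
\end{theorem}

By scaling we may assume that $t=1$. We put
\[
b:=4d(d+1)+3d+1,\qquad a:=bd+1,\qquad k:=8d,\qquad J:=d+ak.
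\]
For a large number $\lambda$, depending on $d$ and $\kappa$, we define
\[
t_n:=\lambda^{-n},\qquad r_n:=\lambda^{n-1/2},\qquad\varepsilon_j:=\lambda^{-b(j-1)}\qquad(n\ge0,\ 1\le j\le d+1).
\]
Let $W_n(z)$ be the open ball with centre $z$ and radius $3r_n$.

A family of $j\in\{2,\ldots,d+1\}$ splits in a window $W$ is called \emph{$m$-degenerate} if
\begin{itemize}
\item all of them occur by time $t_m$,
\item some point of $W$ is within distance $\varepsilon_jr_m$ of all their hyperplanes, and
\item the parallelepiped spanned by their unit normals has $j$-dimensional volume less than $\varepsilon_j$.
\end{itemize}
A history in $W_n(z)$ up to time $t_n$ is \emph{$n$-generic} if, for every $m\ge n$, it has at most $k$ splits in the time interval $(t_{m+1},t_m]$ and contains no $m$-degenerate family.

An $n$-generic history has at most $J$ splits. Indeed, at most $ak$ splits occur after time $t_{n+a}$. Any $d+1$ earlier splits would be $(n+a)$-degenerate, because their normals are linearly dependent and their hyperplanes pass within distance $3r_n\le\varepsilon_{d+1}r_{n+a}$ of $z$. The next lemma shows that genericity is very likely to persist on the next smaller scale.

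\begin{lemma}\label{lem:generic}
Let $W=W_{n+1}(z)$, and let $W'=W_n(z')$ and $W''=W_n(z'')$ be subsets of $W$ with $|z'-z''|\ge r_{n+1}/2$. Condition on an $(n+1)$-generic history in $W$ up to time $t_{n+1}$. For large $\lambda$,
\begin{itemize}
\item[\rm(i)] more than $k$ splits occur in $W'$ during $(t_{n+1},t_n]$ with probability at most $\lambda^{-4d}$,
\item[\rm(ii)] there is an $n$-degenerate family in $W$ with probability at most $C\lambda^{-3d}$,
\item[\rm(iii)] some cell of $Y_{t_n}$ meets both $W'$ and $W''$ with probability at most $\exp(-\lambda^{1/3})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Until $k+1$ new splits have occurred in $W'$, this window has at most $J+k+1$ cells, each of which is split at rate at most $6r_n$. Since $r_nt_n=\lambda^{-1/2}$, the probability is at most $(6(J+k+1)\lambda^{-1/2})^{k+1}\le\lambda^{-4d}$.

(ii) Cover $W$ by $C\lambda^{d/2}$ balls of radius $1/t_n$. The part of $W$ in one such ball has at most $J+1$ cells at time $t_{n+1}$, and each of its cells is split at rate at most $2/t_n$. At time $t_n$ it therefore has at most $(J+1)e^2$ cells on average. By Markov's inequality, $W$ has more than $\lambda^{4d}$ cells at time $t_n$ with probability at most $C\lambda^{-3d}$.

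The splits up to time $t_{n+1}$ contain no $n$-degenerate family, since it would also be $(n+1)$-degenerate. Consider the first split which completes such a family. Let $H=H(u,r)$ be its hyperplane, and let $H_1,\ldots,H_{j-1}$ be the hyperplanes of the earlier members. Their normals span a subspace $V$. These earlier splits are not $n$-degenerate and $\varepsilon_j\le\varepsilon_{j-1}$, so their normals span a parallelepiped of volume at least $\varepsilon_{j-1}$. For $j=2$ this is trivial. It follows that
\[
{\rm dist}(u,V)<\varepsilon_j/\varepsilon_{j-1}=\lambda^{-b}.
\]
Let $P$ be the set of points of $W$ within distance $\varepsilon_jr_n$ of each of $H_1,\ldots,H_{j-1}$. The matrix of their normals has singular values at most $\sqrt d$, with product at least $\varepsilon_{j-1}$. Hence for $x,x'\in P$ the projection of $x-x'$ to $V$ has norm at most $C\varepsilon_jr_n/\varepsilon_{j-1}$, and
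\[
|\langle x-x',u\rangle|\le C\lambda^{-b}r_n+6\lambda^{-b}r_{n+1}\le C\lambda^{1-b}r_n.
\]
The hyperplane $H$ passes within distance $\varepsilon_jr_n\le\lambda^{-b}r_n$ of $P$. For given $H_1,\ldots,H_{j-1}$ and $u$, this confines $r$ to an interval of length $C\lambda^{1-b}r_n$. So the possible hyperplanes $H$ have $\Lambda$-measure at most $C\lambda^{1-b}r_n$.

We apply \eqref{eq:Mecke} to the indicator that a split is the first to complete an $n$-degenerate family and that $W$ has at most $\lambda^{4d}$ cells before it. There are then at most $d\lambda^{4d^2}$ choices for the earlier members. The expected number of such splits is at most
\[
t_n\cdot\lambda^{4d}\cdot d\lambda^{4d^2}\cdot C\lambda^{1-b}r_n\le C\lambda^{-3d},
\]
which proves (ii).

(iii) Let $\nu_s$ be the number of cells at time $s$ which meet both $W'$ and $W''$. Then $\nu_{t_{n+1}}\le J+1$. A split of such a cell decreases $\nu_s$ by one if its hyperplane separates the two balls. It can increase $\nu_s$ only if its hyperplane meets $W'$, and then by at most one. Every separating hyperplane meets each of these cells. By \eqref{eq:Mecke} and \eqref{eq:sep},
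\[
\frac{\dint}{\dint s}\EE\nu_s\le-\Big(\frac{c_\kappa r_{n+1}}2-12r_n\Big)\EE\nu_s
\]
for almost all $s$. Since $r_{n+1}t_n=\lambda^{1/2}$, we get $\EE\nu_{t_n}\le(J+1)\exp(-c\lambda^{1/2})\le\exp(-\lambda^{1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:STIT}]
Let $E_n(z)$ be the event that the union of the black cells of $Y_1$ contains a path from $B(z,r_n)$ to the boundary of $B(z,2r_n)$. It depends only on the coloured tessellation in $W_n(z)$. Let $q_n$ be the supremum, over $z$ and over all $n$-generic histories in $W_n(z)$, of the conditional probability of $E_n(z)$.

Condition on an $(n+1)$-generic history in $W_{n+1}(z)$. On the spheres around $z$ with radii $5r_{n+1}/4$ and $7r_{n+1}/4$, choose sets $Z'$ and $Z''$ of at most $C\lambda^{d-1}$ points, such that the balls of radius $r_n$ around these points cover the spheres. If $E_{n+1}(z)$ occurs, then $E_n(z')\cap E_n(z'')$ occurs for some $z'\in Z'$ and $z''\in Z''$.

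By Lemma \ref{lem:generic}, except with probability $C\lambda^{-3d}$, the process up to time $t_n$ has the following two properties. The history in each window $W_n(y)$, $y\in Z'\cup Z''$, is $n$-generic; the conditions for $m\ge n+1$ are inherited from $W_{n+1}(z)$. Moreover, no cell of $Y_{t_n}$ meets both a window $W_n(z')$ and a window $W_n(z'')$.

Different cells of $Y_{t_n}$ evolve independently. Given such a history, $E_n(z')$ and $E_n(z'')$ are therefore independent, and each has probability at most $q_n$. Hence
\[
q_{n+1}\le C\lambda^{2d-2}q_n^2+C\lambda^{-3d}.
\]
We fix $\lambda$ so large that $q_n\le\lambda^{-2d}$ implies $q_{n+1}\le\lambda^{-2d}$, and that $6\lambda^{-1/2}+\lambda^{-2d}\le1/2$. A $0$-generic history runs up to time $1$ and has at most $J+1$ cells, so $q_0\le(J+1)p$. For $p\le p_0:=\lambda^{-2d}/(J+1)$ we conclude that $q_n\le\lambda^{-2d}$ for all $n$.

With probability $\exp(-6r_nt_n)\ge1-6\lambda^{-1/2}$ there is no split in $W_n(0)$ up to time $t_n$, and the empty history is $n$-generic. Thus $\PP(E_n(0))\le1/2$ for all $n$. If an unbounded black component existed with positive probability, then by ergodicity it would exist almost surely. The event $E_n(0)$ would then almost surely occur for all large $n$, which is a contradiction.
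\end{proof}

\begin{remark}
For $d\ge4$, the isotropic tessellations $X$ and $Y_t$ with the same parameter $t$ satisfy $0=p_c(X)<p_c(Y_t)$. The distributions of the typical cell and of the linear sections of a stationary isotropic tessellation therefore do not determine whether it has a subcritical phase.
\end{remark}

\end{document}
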